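\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Bounded height in fields of large degree]{Numbers of bounded height in number fields of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field of degree $n$ and discriminant $D_K$, generated by a set of $N$ numbers of Weil height at most $B$, where $B\ge1$. We prove that $\log N\cdot\log|D_K|\le Cn^2B^2$ for an absolute constant $C$, and that this is best possible apart from the value of $C$. It follows that a number field has exponentially many elements of bounded height, relative to its degree, exactly when it has a subfield of bounded index and bounded root discriminant. We also obtain a subexponential count for all abelian fields, and a lower bound for the regulator in terms of the discriminant that remains informative when $|D_K|\le n^n$.
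\end{abstract}

\maketitle

\section{Introduction}

In 1949 Northcott \cite{northcott} proved that a number field $K$ has only finitely many elements of bounded height. Let $h$ be the absolute logarithmic Weil height, let $n=[K:\Q]$, and put
\[
N_K(B):=\#\{\alpha\in K: h(\alpha)\le B\}.
\]
For fixed $K$, Schanuel \cite{schanuel} showed that $N_K(B)$ is asymptotic to a constant multiple of $e^{2nB}$ as $B\to\infty$. Upper bounds that are uniform in the field were found by Schmidt \cite{schmidt} and sharpened by Loher and Masser.

\begin{theorem}[Loher, Masser \cite{lm}]\label{thm-lm}
If $K$ has degree $n\ge2$ and $B\ge0$, then
\[
N_K(B)\le 68\,(n\log n)\,e^{2nB}.
\]
\end{theorem}

Now fix $B$ and let the degree grow. The bound is then exponential in $n$. Exponential growth does occur: by the geometry of numbers, it occurs for large $B$ in any family of fields whose root discriminant $|D_K|^{1/n}$ is bounded, such as the class field towers of Golod and Shafarevich \cite{gs}. This leaves two questions. Which fields have exponentially many elements of bounded height? More generally, how large can $N_K(B)$ be, given the degree and the discriminant?

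To our knowledge, the first question has not been answered in the literature even for cyclotomic fields. Harris and Yin \cite{hy} recently bounded the number of units and of algebraic integers of bounded height in cyclotomic fields of prime power conductor, and their bound for integers is exponential.

The classical link between heights and the discriminant concerns a single generator.

\begin{theorem}[Mahler \cite{mahler}, Silverman \cite{silverman1}]\label{thm-ms}
If $K=\Q(\alpha)$ has degree $n$, then
\[
\log|D_K|\le n\log n+2n(n-1)h(\alpha).
\]
\end{theorem}

This excludes generators of bounded height once $\log|D_K|$ is a large multiple of $n^2$, whereas the geometry of numbers supplies elements of bounded height only when $\log|D_K|$ is of order $n$. Our main theorem covers the whole range in between.

\begin{defn}
For a number field $K$, put
\[
\lambda(K):=\frac{\log|D_K|}{[K:\Q]},
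\]
and let $K_B$ be the subfield of $K$ generated by its elements of height at most $B$.
\end{defn}

Since $N_K(B)=N_{K_B}(B)$, nothing is lost by assuming that the numbers being counted generate the field.

\begin{theorem}\label{thm-main}
Let $B\ge1$, let $\Sigma$ be a finite nonempty set of algebraic numbers of height at most $B$, and let $K=\Q(\Sigma)$ have degree $n$. Then
\[
\log\#\Sigma\cdot\log|D_K|\le Cn^2B^2,\qquad C=10^{16}.
\]
In particular, if $K=K_B\ne\Q$, then $\log N_K(B)\le CnB^2/\lambda(K)$.
\end{theorem}

\begin{remark}\label{rem-sharp}
We have made no effort to reduce $C$, but the shape of the bound is optimal. A field with $K=K_B$ satisfies $\lambda(K)\le3nB$ (Lemma~\ref{lem-weights}). Throughout this range, for $B$ above an absolute constant, the largest possible order of $\log N_K(B)$ is
\[
nB\cdot\min\{1,\,B/\lambda\},
\]
where the degree $n$ and $\lambda=\lambda(K)$ are prescribed up to constant factors. This is shown in \S\ref{sec-sharp}, and it answers the second question.
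\end{remark}

The first question is answered by the following corollary.

\begin{corollary}\label{cor-inverse}
For a family $\mathcal K$ of number fields, the following are equivalent.
\begin{enumerate}
\item There are $B\ge1$ and $\eta>0$ such that $N_K(B)\ge e^{\eta[K:\Q]}$ for all $K\in\mathcal K$.
\item There is a constant $A$ such that every $K\in\mathcal K$ has a subfield $F$ with $[K:F]\le A$ and $\lambda(F)\le A$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor-abelian}
Let $B\ge1$.
\begin{enumerate}
\item If $K/\Q$ is abelian of degree $n\ge2$, then $\log N_K(B)\ll B^2n/\log n$.
\item If $K/\Q$ runs through solvable Galois extensions of bounded derived length, then $\log N_K(B)=o(n)$ as the degree $n$ tends to infinity.
\end{enumerate}
\end{corollary}

Our last application is to the regulator $R_K$. Let $r(K)$ be the rank of the unit group, and for $K\ne\Q$ let $\rho(K)$ be the maximum of $r(F)$ over the proper subfields $F$. Silverman, extending work of Remak \cite{remak}, proved the following.

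\begin{theorem}[Silverman \cite{silverman2}]
For each $n\ge2$ there are $c_n,\gamma_n>0$ such that every field $K$ of degree $n$ with $\gamma_n|D_K|>1$ satisfies
\[
R_K\ge c_n\bigl(\log(\gamma_n|D_K|)\bigr)^{r(K)-\rho(K)}.
\]
\end{theorem}

The constants were improved by Friedman \cite{friedman} and by Akhtari and Vaaler \cite{av}. In large degree these bounds require at least $|D_K|>n^n$, which reflects the term $n\log n$ in Theorem~\ref{thm-ms}. Zimmert's lower bound \cite{zimmert} holds for all fields and is exponential in $n$, but it does not grow with the discriminant. We remove the restriction on $D_K$.

\begin{theorem}\label{thm-reg}
There is an absolute constant $c>0$ such that every number field $K$ of degree $n\ge2$ satisfies
\[
R_K\ge c^n\max\Bigl\{1,\ \sqrt{\lambda(K)},\ \frac{\lambda(K)}n\Bigr\}^{r(K)-\rho(K)}.
\]
Moreover, if $R_K\le A^n$ with $A\ge1$, then $K$ has a subfield $F$ with $[K:F]\le2$ and $\lambda(F)\ll A^{14}$.
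\end{theorem}

\begin{remark}
CM fields show that index $2$ must be allowed. For totally real $K$ we have $r(K)-\rho(K)\ge n/2$, and $R_K\le|D_K|$ by \cite[Thm.~6.5]{lenstra}. Hence
\[
c\,\lambda(K)^{1/4}\le R_K^{1/n}\le e^{\lambda(K)}.
\]
So in a family of totally real fields, $R_K^{1/n}$ is bounded if and only if the root discriminant is bounded. We do not know whether $\sqrt{\lambda(K)}$ can be replaced by $\lambda(K)$ in Theorem~\ref{thm-reg}.
\end{remark}

The proof of Theorem~\ref{thm-main} studies multilinear monomials in the conjugates of a variable element of $\Sigma$. In \S\ref{sec-disc} we distribute the discriminant over pairs of embeddings. We show that a set of embeddings whose monomials are linearly independent can carry only a small share of it. This step uses an interpolation determinant, in the tradition of Bombieri and Pila \cite{bp} and Heath-Brown \cite{hb}. In \S\ref{sec-random} we show that a random list of about $(\log\#\Sigma)/B$ embeddings has many such independent subsets. This step uses a separating tree, a device taken from Mendelson and Vershynin \cite{mv}. It also uses the relation between standard monomials and shattered sets, for which see Anstee, R\'onyai and Sali \cite{ars}. The two statements are compared in \S\ref{sec-proof}.

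\section{Notation and terminology}\label{sec-notation}

Constants implied by $\ll$, $\gg$ and $\asymp$ are absolute, and $[m]:=\{1,\dots,m\}$. We always assume $B\ge1$. For a number field $K$ of degree $n$, let $\Omega$ be the set of its $n$ embeddings in $\C$, and let $M\subseteq\C$ be the compositum of their images.

For a place $w$ of $M$, the absolute value $|\cdot|_w$ extends the usual real or $p$-adic absolute value on $\Q$, and $d_w:=[M_w:\Q_w]/[M:\Q]$. The product formula reads $\sum_wd_w\log|x|_w=0$ for $x\in M^\times$. Put
\[
\|x\|_w:=\begin{cases}(1+|x|_w^2)^{1/2}&\text{if }w\mid\infty,\\ \max\{1,|x|_w\}&\text{otherwise.}\end{cases}
\]
Then $|x-y|_w\le\|x\|_w\|y\|_w$ for every $w$. If $h(x)\le B$, then
\begin{equation}\label{eq-height}
\sum_wd_w\log\|x\|_w\le B+\tfrac12\log2\le\tfrac32B.
\end{equation}

For $z\in\C$ let $v(z):=(1,z)/(1+|z|^2)^{1/2}$, a unit vector in $\C^2$. The \emph{chordal distance} is
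\[
\delta(z,z'):=|\det(v(z),v(z'))|=\frac{|z-z'|}{(1+|z|^2)^{1/2}(1+|z'|^2)^{1/2}}\le1.
\]
Under stereographic projection it is the Euclidean distance between points of a sphere of diameter $1$, on which a cap of radius $t$ takes up a fraction $t^2$ of the area. For $0<\xi\le1$, a maximal $\xi$-separated subset of $\C$ therefore has at most $4/\xi^2$ points. It yields a partition of $\C$ into at most $4/\xi^2$ \emph{cells of mesh} $\xi$, each lying within chordal distance $\xi$ of a point called its \emph{center}.

A family $\mathcal F$ of subsets of $[m]$ \emph{shatters} a set $S\subseteq[m]$ if every subset of $S$ has the form $I\cap S$ with $I\in\mathcal F$. We use three standard results.

\begin{itemize}
\item (Pajor \cite{pajor}.) A family $\mathcal F$ of subsets of $[m]$ shatters at least $\#\mathcal F$ sets.
\item (McDiarmid \cite{mcdiarmid}.) Let $f$ be a real function on the subsets of $[m]$ that changes by at most $s_i$ when the element $i$ is added or removed. For $t>0$, the proportion of subsets on which $f$ is at least $t$ below its mean is at most $\exp(-2t^2/\sum_is_i^2)$.
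\item (Blichfeldt.) A compact convex body $X=-X$ in $\R^d$ contains at least $\operatorname{vol}(X)/(2^d\operatorname{covol}\Lambda)$ points of a lattice $\Lambda$. Indeed, some translate of $\frac12X$ contains that many, and we may subtract one of them from the others.
\end{itemize}

\section{Elementary estimates}

The results of this section are well known, and we record them in the form that we need.

\begin{lemma}\label{lem-liouville}
If $\alpha,\beta\in K$ are distinct and have height at most $B$, then
\[
\frac1n\sum_{\sigma\in\Omega}\log\frac1{\delta(\sigma\alpha,\sigma\beta)}\le3B.
\]
\end{lemma}
\begin{proof}
Regard $K$ as a subfield of $M$. The terms of
\[
\sum_wd_w\log\frac{\|\alpha\|_w\|\beta\|_w}{|\alpha-\beta|_w}
\]
are nonnegative, and their sum is at most $3B$ by \eqref{eq-height} and the product formula. The archimedean terms add up to the quantity in the lemma.
\end{proof}

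\begin{lemma}\label{lem-trivial}
We have $\log N_K(B)\le9nB$.
\end{lemma}
\begin{proof}
Take cells of mesh $\xi=0.49e^{-3B}$. There are at most $17e^{6B}\le e^{9B}$ of them, and each has diameter less than $e^{-3B}$. By Lemma~\ref{lem-liouville}, an element $\alpha$ of height at most $B$ is determined by the $n$ cells containing the numbers $\sigma\alpha$.
\end{proof}

\begin{lemma}\label{lem-integers}
Let $I_K(B)$ be the number of $\beta\in\OO_K$ with $|\sigma\beta|\le e^B$ for all $\sigma\in\Omega$. Then $I_K(B)\le N_K(B)$ and
\[
e^{n(B-\lambda(K)/2)}\le I_K(B)\le(2e^B+1)^n.
\]
\end{lemma}
\begin{proof}
The first assertion is clear. Let $(r_1,r_2)$ be the signature of $K$. The region in question has volume $2^{r_1}\pi^{r_2}e^{nB}$ in $\R^{r_1}\times\C^{r_2}$, and $\OO_K$ has covolume $2^{-r_2}|D_K|^{1/2}$. Blichfeldt's bound gives the lower estimate. For the upper estimate, a nonzero integer has a conjugate of modulus at least $1$. Thus the open balls of radius $\frac12$ about the integers, for the supremum norm, are disjoint, and we compare volumes.
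\end{proof}

\section{The discriminant and free sets of embeddings}\label{sec-disc}

In this section and the next two, $\Sigma$, $B$ and $K$ are as in Theorem~\ref{thm-main}. We put $N:=\#\Sigma$ and $\lambda:=\lambda(K)$. The theorem is trivial for $K=\Q$, so we assume $n\ge2$, and hence $\lambda>0$.

\begin{defn}
For distinct $\sigma,\tau\in\Omega$, let $\mathfrak a_{\sigma\tau}$ be the ideal of $\OO_M$ generated by the numbers $\sigma\beta-\tau\beta$ with $\beta\in\OO_K$. The \textbf{weight} of the pair is
\[
a(\sigma,\tau):=\frac{\log\#(\OO_M/\mathfrak a_{\sigma\tau})}{[M:\Q]}\ge0.
\]
We set $a(\sigma,\sigma):=0$.
\end{defn}

These ideals have a simple local description.

\begin{lemma}\label{lem-local}
Let $w$ be a place of $M$ above $p$, given by an embedding $M\subseteq\overline\Q_p$. There are a discrete valuation ring $W\subseteq\overline\Z_p$ and elements $\theta_\sigma\in\overline\Z_p$, for $\sigma\in\Omega$, with the following properties.
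\begin{enumerate}
\item For $\sigma\ne\tau$, the ideal $\mathfrak a_{\sigma\tau}\overline\Z_p$ is generated by $\theta_\sigma-\theta_\tau$.
\item If $\mathfrak D$ is the different of $K$, then $\sigma(\mathfrak D)\overline\Z_p$ is generated by $\prod_{\tau\ne\sigma}(\theta_\sigma-\theta_\tau)$.
\item For each $\alpha\in K$ there are $P,Q\in W[X]$ such that, for all $\sigma\in\Omega$,
\[
\sigma\alpha=P(\theta_\sigma)/Q(\theta_\sigma)\qquad\text{and}\qquad|Q(\theta_\sigma)|_w=\|\sigma\alpha\|_w^{-1}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be the ring of integers of a finite unramified extension of $\Q_p$ whose residue field has at least $n$ elements and contains the residue fields of $K$ above $p$. Then $\OO_K\otimes W$ is a product of rings of integers of totally ramified extensions. So it is isomorphic to $\prod_jW[X]/(f_j)$ with each $f_j$ Eisenstein. Choose $c_j\in W$ that are distinct modulo $p$. The polynomials $f_j(X-c_j)$ are pairwise comaximal, so
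\[
\OO_K\otimes W=W[\theta]\simeq W[X]/(f),\qquad f=\prod_jf_j(X-c_j).
\]
Extend each $\sigma$ to a $W$-algebra map $\OO_K\otimes W\to\overline\Z_p$ and put $\theta_\sigma:=\sigma\theta$. These are the roots of $f$.

Every integer of $K$ is a polynomial in $\theta$ over $W$, and $\theta$ is a $W$-linear combination of integers of $K$. This gives (1). The different is generated by $f'(\theta)$, which gives (2). For (3), write $\alpha$ as a quotient of two integers of $K$ with no common prime factor above $p$, and express these as $P(\theta)$ and $Q(\theta)$. Then $\max\{|P(\theta_\sigma)|_w,|Q(\theta_\sigma)|_w\}=1$ for every $\sigma$.
\end{proof}

\begin{lemma}\label{lem-weights}
For all $\sigma,\tau\in\Omega$ we have
\[
\sum_{\tau'\in\Omega}a(\sigma,\tau')=\lambda\qquad\text{and}\qquad a(\sigma,\tau)\le3B.
\]
In particular, $\lambda\le3(n-1)B$.
\end{lemma}
\begin{proof}
Parts (1) and (2) of Lemma~\ref{lem-local} give the classical formula $\prod_{\tau'\ne\sigma}\mathfrak a_{\sigma\tau'}=\sigma(\mathfrak D)\OO_M$. Taking norms proves the first assertion.

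Now let $\sigma\ne\tau$. Since $\Sigma$ generates $K$, some $\alpha\in\Sigma$ has $\sigma\alpha\ne\tau\alpha$. At a finite place, Lemma~\ref{lem-local}(3) gives
\[
\frac{|\sigma\alpha-\tau\alpha|_w}{\|\sigma\alpha\|_w\|\tau\alpha\|_w}
=|P(\theta_\sigma)Q(\theta_\tau)-P(\theta_\tau)Q(\theta_\sigma)|_w\le|\theta_\sigma-\theta_\tau|_w.
\]
At an infinite place the left side is at most $1$. The product formula and \eqref{eq-height} yield $a(\sigma,\tau)\le3B$.
\end{proof}

\begin{defn}
Let $\bs=(\sigma_1,\dots,\sigma_m)\in\Omega^m$, with repetitions allowed. For $I\subseteq[m]$ define a function $x_I\colon\Sigma\to\C$ by
\[
x_I(\alpha):=\prod_{i\in I}\sigma_i\alpha.
\]
Let $\rk(\bs)$ be the dimension of the complex span of these $2^m$ functions. A subset $S\subseteq[m]$ is \textbf{free} if the functions $x_I$ with $I\subseteq S$ are linearly independent. The \textbf{weight} of $S$ is
\[
a(S):=\sum_{i,j\in S,\ i<j}a(\sigma_i,\sigma_j).
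\]
\end{defn}

The weight of a set is a sum of quadratically many terms, but for a free set it satisfies a linear bound.

\begin{proposition}\label{prop-free}
If $S$ is free, then $a(S)\le6B\cdot\#S$.
\end{proposition}
\begin{proof}
We may assume that $S=[s]$ with $s\ge2$. Since $S$ is free, there are $\alpha_1,\dots,\alpha_{2^s}\in\Sigma$ for which
\[
\Delta:=\det\bigl(x_I(\alpha_k)\bigr)_{1\le k\le2^s,\ I\subseteq S}
\]
is a nonzero element of $M$. Put $H_w:=\prod_k\prod_{i\in S}\|\sigma_i\alpha_k\|_w$. At an infinite place, row $k$ has Euclidean length $\prod_i\|\sigma_i\alpha_k\|_w$. So $|\Delta|_w\le H_w$ by Hadamard's inequality.

Let $w$ be finite, and let $P_k,Q_k$ represent $\alpha_k$ as in Lemma~\ref{lem-local}(3). Consider the polynomial
\[
\Phi:=\det\Bigl(\prod_{i\in I}P_k(X_i)\prod_{i\in S\setminus I}Q_k(X_i)\Bigr)_{k,I}\in W[X_1,\dots,X_s].
\]
It satisfies $|\Delta|_w=H_w\,|\Phi(\theta_{\sigma_1},\dots,\theta_{\sigma_s})|_w$.

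Fix $i<j$. For each of the $2^{s-2}$ sets $I\subseteq S\setminus\{i,j\}$, subtract column $I\cup\{j\}$ from column $I\cup\{i\}$. The entry in row $k$ becomes a multiple of $P_k(X_i)Q_k(X_j)-Q_k(X_i)P_k(X_j)$, and hence of $X_i-X_j$. Thus $(X_i-X_j)^{2^{s-2}}$ divides $\Phi$. The elements $X_i-X_j$ are non-associate primes of the factorial ring $W[X_1,\dots,X_s]$, so the product of these powers divides $\Phi$. Therefore
\[
|\Delta|_w\le H_w\prod_{i<j}|\theta_{\sigma_i}-\theta_{\sigma_j}|_w^{2^{s-2}}.
\]
The $\sigma_i$ with $i\in S$ are distinct because $S$ is free. The product formula, Lemma~\ref{lem-local}(1) and \eqref{eq-height} now give
\[
0\le2^ss\cdot\tfrac32B-2^{s-2}a(S),
\]
which is the claim.
\end{proof}

\begin{lemma}\label{lem-count}
The number of free subsets of $[m]$ is at least $\rk(\bs)$.
\end{lemma}
\begin{proof}
Order the subsets $I\subseteq[m]$ by the value of $\sum_{i\in I}2^i$. Let $\mathcal F$ consist of those $I$ for which $x_I$ is not a linear combination of earlier functions. Then $\#\mathcal F=\rk(\bs)$. By Pajor's result, it is enough to show that a set $S$ which is not free is not shattered by $\mathcal F$.

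For such an $S$ there is a relation $x_{I_0}=\sum c_Ix_I$, where $I_0\subseteq S$ and the sum runs over subsets of $S$ that precede $I_0$. Let $J\subseteq[m]\setminus S$. Multiplying by $x_J$ gives $x_{I_0\cup J}=\sum c_Ix_{I\cup J}$, and each $I\cup J$ precedes $I_0\cup J$. Hence $I_0\cup J\notin\mathcal F$. So no member of $\mathcal F$ meets $S$ in $I_0$.
\end{proof}

\section{Random embeddings}\label{sec-random}

We now show that a random list of embeddings has nearly maximal rank on the exponential scale. This section uses no arithmetic beyond Lemma~\ref{lem-liouville}.

\begin{proposition}\label{prop-rank}
Let $C_1=2\cdot10^{10}$, and let $m$ be an integer with $10^5\le m\le(\log N)/(C_1B)$. If $\bs$ is chosen uniformly from $\Omega^m$, then with probability at least $\frac34$ we have
\[
\rk(\bs)\ge2^me^{-m/300}.
\]
\end{proposition}

We fix the parameters
\[
\eps:=10^{-5},\qquad\gamma:=\tfrac13e^{-6B/\eps},\qquad\xi:=(\gamma/5)^{1/(8\eps)},\qquad\kappa:=\xi^2/40,
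\]
and a partition of $\C$ into at most $4/\xi^2$ cells of mesh $\xi$. Note that $\xi\le\gamma$ and
\begin{equation}\label{eq-kappa}
\log(1/\kappa)=\log40+\frac{\log15+6B/\eps}{4\eps}\le C_1B.
\end{equation}

\subsection{Splitting a set}

Let $T\subseteq\Sigma$ and $\sigma\in\Omega$. Call a cell \emph{heavy} if it contains $\sigma\alpha$ for at least $\kappa\cdot\#T$ elements $\alpha\in T$. We say that $\sigma$ \emph{splits} $T$ if there are two heavy cells whose centers are at chordal distance at least $\gamma$.

\begin{lemma}\label{lem-split}
If $\#T\ge2$, then at most $\eps n$ embeddings fail to split $T$.
\end{lemma}
\begin{proof}
Put $t:=\#T$ and suppose that $\sigma$ does not split $T$. The cells that are not heavy account for at most $(4/\xi^2)\kappa t=t/10$ elements of $T$. Any two of the remaining elements satisfy $\delta(\sigma\alpha,\sigma\beta)\le\gamma+2\xi\le3\gamma$. Since $0.9t(0.9t-1)\ge\frac12t(t-1)$, this holds for at least half of the pairs of distinct elements of $T$. So the average of $\log(1/\delta(\sigma\alpha,\sigma\beta))$ over such pairs is at least $\frac12\log(1/(3\gamma))=3B/\eps$.

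This average is nonnegative for every $\sigma$, and its mean over $\sigma\in\Omega$ is at most $3B$ by Lemma~\ref{lem-liouville}. The result follows.
\end{proof}

\subsection{Two lemmas on tensors}

We give $(\C^2)^{\otimes m}$ its standard Hermitian norm. For a binary word $b$, let $b|i$ be its initial segment of length $i$.

\begin{lemma}\label{lem-tree}
Suppose that a point $z_b\in\C$ is given for each nonempty binary word $b$ of length at most $m$, and that $\delta(z_{b0},z_{b1})\ge\gamma$ for every word $b$ of length less than $m$, including the empty word. For $b\in\{0,1\}^m$ put
\[
t_b:=v(z_{b|1})\otimes\cdots\otimes v(z_{b|m}).
\]
Then for all complex numbers $c_b$,
\[
\Bigl\|\sum_bc_bt_b\Bigr\|\ge(\gamma/\sqrt2)^m\Bigl(\sum_b|c_b|^2\Bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
The matrix with columns $v(z_0)$ and $v(z_1)$ has operator norm at most $\sqrt2$ and determinant of modulus at least $\gamma$. Its smaller singular value is thus at least $\gamma/\sqrt2$. Hence
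\[
\|v(z_0)\otimes y_0+v(z_1)\otimes y_1\|^2\ge\tfrac12\gamma^2\bigl(\|y_0\|^2+\|y_1\|^2\bigr)
\]
for all $y_0,y_1\in(\C^2)^{\otimes(m-1)}$. Group the words by their first letter and use induction on $m$.
\end{proof}

Let $V$ be a subspace of $(\C^2)^{\otimes m}$ and let $j\le m$. Write $V^{(j)}$ for the span of the images of $V$ under all operators $A_1\otimes\cdots\otimes A_m$ in which at most $j$ factors differ from the identity. The operators that act on a given set of $j$ factors span a space of dimension $4^j$, so
\begin{equation}\label{eq-dim}
\dim V^{(j)}\le\binom mj4^j\dim V.
\end{equation}

\begin{lemma}\label{lem-near}
Let $2k\le m$. Suppose that $v(y_1)\otimes\cdots\otimes v(y_m)\in V$, and that $\delta(y_i,z_i)\le\xi$ for all but at most $k$ indices $i$. Then $v(z_1)\otimes\cdots\otimes v(z_m)$ lies within distance $2^m\xi^k$ of $V^{(2k)}$.
\end{lemma}
\begin{proof}
Let $u_i$ be a unit vector orthogonal to $v(y_i)$. Then $v(z_i)=p_iv(y_i)+q_iu_i$ with $|p_i|\le1$ and $|q_i|=\delta(y_i,z_i)\le1$. Expand the tensor product into $2^m$ terms, indexed by the set $I$ of positions at which $q_iu_i$ is chosen. If $\#I\le2k$, the term lies in $V^{(2k)}$. Otherwise $I$ contains more than $k$ indices with $|q_i|\le\xi$, and the term has norm at most $\xi^k$.
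\end{proof}

\subsection{Proof of Proposition~\ref{prop-rank}}

Given $\bs$, we define sets $T_b\subseteq\Sigma$ and points $z_b$ recursively, starting with $T_\emptyset=\Sigma$. All choices are made by a rule fixed in advance. Let $b$ have length $i-1<m$.
\begin{itemize}
\item If $\sigma_i$ splits $T_b$, choose two heavy cells whose centers $z_{b0},z_{b1}$ are at distance at least $\gamma$. Let $T_{b0}$ and $T_{b1}$ consist of the $\alpha\in T_b$ for which $\sigma_i\alpha$ lies in the respective cell.
\item Otherwise call $b$ \emph{idle}, and put $T_{b0}=T_{b1}=T_b$, $z_{b0}=0$ and $z_{b1}=1$.
\end{itemize}
The points $z_b$ satisfy the hypothesis of Lemma~\ref{lem-tree}. By \eqref{eq-kappa} we have $N\ge\kappa^{-m}$. So a word $b$ of length $i$ has $\#T_b\ge\kappa^{i-m}$, which is at least $2$ for $i<m$ and at least $1$ for $i=m$.

For a word $b$ of length $i-1$, the set $T_b$ depends only on $\sigma_1,\dots,\sigma_{i-1}$. By Lemma~\ref{lem-split}, the probability that $b$ is idle is at most $\eps$. Put $k:=\lceil8\eps m\rceil$, so that $k\le9\eps m$. Call $b\in\{0,1\}^m$ \emph{good} if at most $k$ of its $m$ proper initial segments are idle. By Markov's inequality, each $b$ fails to be good with probability at most $\frac18$. A second application shows that, with probability at least $\frac34$, at least $2^{m-1}$ words are good. Fix a list $\bs$ for which this holds.

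Let $V$ be the span of the tensors $v(\sigma_1\alpha)\otimes\cdots\otimes v(\sigma_m\alpha)$ for $\alpha\in\Sigma$. Up to a nonzero scalar, the coordinates of this tensor are the numbers $x_I(\alpha)$. Hence $\dim V=\rk(\bs)$.

If $b$ is good and $\alpha\in T_b$, then $\delta(\sigma_i\alpha,z_{b|i})\le\xi$ for all but at most $k$ indices $i$. By Lemma~\ref{lem-near}, the tensor $t_b$ lies within distance
\[
2^m\xi^k\le(2\gamma/5)^m
\]
of $V^{(2k)}$. We claim that the orthogonal projections of the good tensors $t_b$ to $V^{(2k)}$ are linearly independent. A linear relation among them with $\sum|c_b|^2=1$ would give
\[
\Bigl\|\sum_bc_bt_b\Bigr\|\le2^{m/2}(2\gamma/5)^m<(\gamma/\sqrt2)^m,
\]
contrary to Lemma~\ref{lem-tree}. This proves the claim, so $\dim V^{(2k)}\ge2^{m-1}$.

Since $2k\le18\eps m$, we have
\[
\binom m{2k}4^{2k}\le\Bigl(\frac{4em}{2k}\Bigr)^{2k}\le\eps^{-18\eps m}.
\]
Also $2\le2^{\eps m}$. From \eqref{eq-dim} we obtain
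\[
\rk(\bs)\ge2^m\exp\bigl(-m(\eps\log2+18\eps\log(1/\eps))\bigr).
\]
Finally, $\eps\log2+18\eps\log(1/\eps)<0.0021<1/300$.\qed

\section{Proof of the main theorem}\label{sec-proof}

Proposition~\ref{prop-rank} says that a random list has many free subsets. We now show that a long random list has few subsets of small weight.

\begin{lemma}\label{lem-heavy}
Let $m\ge2$ and suppose that $\mu:=(m-1)\lambda/n\ge300B$. If $\bs$ is chosen uniformly from $\Omega^m$, then with probability at least $\frac34$ there are at most $2^me^{-m/288}$ subsets $S\subseteq[m]$ with $a(S)\le6mB$.
\end{lemma}
\begin{proof}
Put $s_i:=\sum_{j\ne i}a(\sigma_i,\sigma_j)$. Given $\sigma_i$, this is a sum of $m-1$ independent random variables. By Lemma~\ref{lem-weights}, each takes values in $[0,3B]$ and has mean $\lambda/n$. So the expectation of $(s_i-\mu)^2$ is at most $3B\mu\le\mu^2/100$. With probability at least $\frac34$ we therefore have $\sum_i(s_i-\mu)^2\le m\mu^2/25$, which implies
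\[
\sum_is_i\ge\tfrac45m\mu\qquad\text{and}\qquad\sum_is_i^2\le\tfrac{36}{25}m\mu^2.
\]

Fix such a list $\bs$. The mean of $a(S)$ over all $S\subseteq[m]$ is $\frac18\sum_is_i\ge m\mu/10$. Adding or removing $i$ changes $a(S)$ by at most $s_i$. Since $6mB\le m\mu/20$, McDiarmid's inequality bounds the proportion of sets with $a(S)\le6mB$ by
\[
\exp\left(-\frac{2(m\mu/20)^2}{\frac{36}{25}m\mu^2}\right)=e^{-m/288}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Put $m:=\lfloor(\log N)/(C_1B)\rfloor$. Suppose that $m\ge10^5$ and $(m-1)\lambda/n\ge300B$. Then some $\bs\in\Omega^m$ satisfies the conclusions of both Proposition~\ref{prop-rank} and Lemma~\ref{lem-heavy}. By Lemma~\ref{lem-count} it has at least $2^me^{-m/300}$ free subsets. By Proposition~\ref{prop-free} each of them has weight at most $6mB$, so there are at most $2^me^{-m/288}$ of them. This is a contradiction.

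It follows that $m+1\le\max\{10^5,\ 2+300nB/\lambda\}$. By Lemma~\ref{lem-weights} we have $nB/\lambda\ge\frac13$, so this maximum is at most $3\cdot10^5\,nB/\lambda$. Hence
\[
\log N\le C_1B(m+1)\le6\cdot10^{15}\,\frac{nB^2}\lambda.
\]
Multiplying by $\log|D_K|=n\lambda$ completes the proof.
\end{proof}

\section{Consequences}

In this section $K$ is any number field of degree $n$. We write $F:=K_B$ and $f:=[F:\Q]$. Applying Lemma~\ref{lem-trivial} and Theorem~\ref{thm-main} to $F$ gives
\begin{equation}\label{eq-two}
\log N_K(B)\le9fB\qquad\text{and}\qquad\lambda(F)\log N_K(B)\le CfB^2.
\end{equation}

\subsection{Fields with exponentially many elements of bounded height}

\begin{proof}[Proof of Corollary~\ref{cor-inverse}]
If $\log N_K(B)\ge\eta n$, then \eqref{eq-two} gives
\begin{equation}\label{eq-inverse}
[K:F]\le9B/\eta\qquad\text{and}\qquad\lambda(F)\le CB^2/\eta.
\end{equation}
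So (1) implies (2). Conversely, suppose that $K$ has a subfield $F'$ with $[K:F']\le A$ and $\lambda(F')\le A$. Lemma~\ref{lem-integers} for $F'$ gives $N_K(1+A/2)\ge e^{n/A}$.
\end{proof}

\subsection{Abelian and solvable fields}

\begin{proof}[Proof of Corollary~\ref{cor-abelian}]
For (1), the first inequality of \eqref{eq-two} suffices when $f\le\sqrt n$. Suppose that $f>\sqrt n$, and let $q\ge f$ be the conductor of $F$. Let $p$ be a prime with $p^e\,\|\,q$ and $e\ge1$. The Dirichlet characters of $F$ whose conductor is not divisible by $p^e$ form a proper subgroup. So at least $f/2$ characters have conductor divisible by $p^e$. The conductor-discriminant formula gives $|D_F|\ge q^{f/2}$. Hence $\lambda(F)\ge\frac14\log n$, and the second inequality of \eqref{eq-two} applies.

For (2), suppose that $\log N_K(B)\ge\eta n$ for a fixed $\eta>0$ and fields $K$ of arbitrarily large degree. Conjugate numbers have the same height, so the fields $F=K_B$ are Galois over $\Q$. They are solvable of bounded derived length. By \eqref{eq-inverse} they have unbounded degree and bounded root discriminant. This contradicts a theorem of Leshin \cite{leshin}: only finitely many solvable Galois extensions of $\Q$ have derived length and root discriminant below given bounds.
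\end{proof}

\subsection{Regulators}

\begin{lemma}\label{lem-reg}
Let $r=r(K)$. For every $B\ge1$ we have
\[
B^r\le R_K\,N_K(B)\qquad\text{and}\qquad B^{\,r-r(F)}\le(5e^9)^nR_K.
\]
\end{lemma}
\begin{proof}
If $r=0$, then $R_K=1$ and there is nothing to prove. Otherwise send each unit $u$ to the vector $L(u)=([K_v:\R]\log|u|_v)_{v\mid\infty}$, which satisfies $\|L(u)\|_1=2n\,h(u)$. The image is a lattice $\Lambda$ in the hyperplane of $\R^{r+1}$ where the coordinates sum to zero. We identify this hyperplane with $\R^r$ by omitting the last coordinate, so that $\Lambda$ has covolume $R_K$.

Let $X$ be the part of the hyperplane where the $\ell^1$-norm of $\R^{r+1}$ is at most $2n$. The points of $\Lambda\cap BX$ are the images of the units of height at most $B$. The body $X$ contains the $\ell^1$-ball of radius $n$ in $\R^r$, whose volume is $(2n)^r/r!\ge2^r$. By Blichfeldt's bound,
\[
\#(\Lambda\cap BX)\ge B^r/R_K.
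\]
This proves the first inequality.

The units of height at most $B$ lie in $F$, so $\Lambda\cap BX$ lies in a subspace of dimension $r(F)$. By comparing volumes in that subspace, we can cover it with at most $(4B+1)^{r(F)}$ translates of $\frac12X$. Each translate contains at most $\#(\Lambda\cap X)\le N_K(1)\le e^{9n}$ points of $\Lambda$. Thus $B^r/R_K\le(5B)^{r(F)}e^{9n}$, which gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-reg}]
Put $\lambda=\lambda(K)$ and $r=r(K)$, and take
\[
B=\max\{1,\sqrt\lambda,\lambda/(3n)\}.
\]
If $F\ne K$, then $r(F)\le\rho(K)$, and the second inequality of Lemma~\ref{lem-reg} gives the required bound. If $F=K$, then $B>\lambda/(3n)$ by Lemma~\ref{lem-weights}, so $B$ equals $1$ or $\sqrt\lambda$. In both cases \eqref{eq-two} gives $\log N_K(B)\le Cn$. The first inequality of Lemma~\ref{lem-reg} then gives $R_K\ge e^{-Cn}B^r$. This proves the first assertion.

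Now suppose that $R_K\le A^n$. If $n=2$, the subfield $\Q$ will do. So let $n\ge3$, in which case $r\ge n/4$. This time take $B=(5e^9A)^7$ and $F=K_B$. The second inequality of Lemma~\ref{lem-reg} gives $r-r(F)\le n/7$. If $[K:F]\ge3$, we would have
\[
r-r(F)\ge(n/2-1)-(n/3-1)=n/6.
\]
Hence $[K:F]\le2$. The first inequality of the lemma gives $N_K(B)\ge B^{n/4}A^{-n}\ge e^n$. By \eqref{eq-two}, we conclude that $\lambda(F)\le CB^2\ll A^{14}$.
\end{proof}

\section{Fields that attain the bound}\label{sec-sharp}

It remains to justify Remark~\ref{rem-sharp}. The upper bound there follows from Lemma~\ref{lem-trivial} and Theorem~\ref{thm-main}. When $\lambda(K)\le B$, every field satisfies $\log N_K(B)\ge nB/2$ by Lemma~\ref{lem-integers}. Larger discriminants are covered by the following examples.

\begin{proposition}\label{prop-sharp}
There is an absolute constant $B_0$ with the following property. Let $B\ge B_0$, let $k\ge2$ be an integer, and let $n_0\ge1$ be a power of $2$. Then there is a field $K=K_B$ of degree $n=kn_0$ with
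\[
\tfrac14kB\le\lambda(K)\le2kB\qquad\text{and}\qquad\log N_K(B)\ge\tfrac34n_0B.
\]
In particular, $\log N_K(B)\cdot\log|D_K|\ge\frac3{16}n^2B^2$.
\end{proposition}
\begin{proof}
By \cite{gs}, some quadratic field has an infinite $2$-class field tower. This tower is an infinite pro-$2$ extension of $\Q$, so it has a subfield $E$ of degree $n_0$. Both $\lambda(E)$ and the primes ramified in $E$ are bounded independently of $n_0$.

For $B_0$ large, Lemma~\ref{lem-integers} gives
\[
I_E(B)\ge e^{3n_0B/4}>(2e^B+1)^{n_0/2}.
\]
By the upper bound in the same lemma, the integers counted here do not all lie in one proper subfield. So $E=E_B$.

Choose a prime $p$ with $\frac12e^{kB}\le p\le e^{kB}$. It is unramified in $E$, so $X^k-p$ is Eisenstein at every prime of $E$ above $p$. The field $K:=E(p^{1/k})$ therefore has degree $kn_0$. We have $K=K_B$ because $h(p^{1/k})\le B$, and $N_K(B)\ge I_E(B)$. Every prime of $K$ above $p$ has ramification index $k$, and the different of $K/E$ divides $kp$. Hence
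\[
(1-1/k)\log p\le\lambda(K)\le\lambda(E)+\log k+\log p,
\]
which gives the stated bounds for $B_0$ large.
\end{proof}

Given real numbers $\nu\ge1$ and $\ell$ with $B\le\ell\le3\nu B$, choose $k\asymp\ell/B$ and $n_0\asymp\nu/k$. The proposition gives a field $K=K_B$ with
\[
[K:\Q]\asymp\nu,\qquad\lambda(K)\asymp\ell,\qquad\log N_K(B)\gg\nu B^2/\ell,
\]
as claimed in Remark~\ref{rem-sharp}.

\end{document}
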